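\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand\pr{\noindent\textit{Proof} : }
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\K{\mathbb{K}}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathcal{O}}
\newcommand\M{\mathcal{M}}
\newcommand\I{\mathcal{I}}
\newcommand\LX{\mathcal{L}_X}
\newcommand\B{\mathcal{B}}
\newcommand\End{\mathcal{E}nd}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\res{\operatorname{res}}
\newcommand\Sym{\mathsf{S}^2}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Obstructed bundles on Fano threefolds and Lagrangian subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an anticanonical K3 surface in a Fano threefold $X$. We prove that, in any moduli space of simple sheaves on $S$, the sheaves whose class in $K_0(S)$ comes from $X$ form a countable union of Lagrangian subvarieties. Hence restriction maps each component of the moduli space of bundles on $X$, wherever the restricted bundle is simple, into a Lagrangian subvariety. Tyurin proved this when the obstruction spaces vanish. The result is sharp: for every $(X,S)$ and in every rank $\geq 2$, the image can have any prescribed codimension in that subvariety.
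\end{abstract}
\maketitle

\section*{Introduction}
A smooth anticanonical divisor $S$ in a Fano threefold $X$ is a K3 surface, so the moduli spaces $\M_S$ of simple sheaves on $S$ are symplectic. Tyurin \cite{T} found that restriction to $S$ immerses a moduli space $\M_X$ of simple bundles on $X$ into a Lagrangian subvariety of $\M_S$, provided $H^2(\End(E))=0$ throughout $\M_X$. Beauville \cite{B} gave a short proof and a series of examples in rank 2. What remains true without the vanishing?

Variants and further examples can be found in \cite{I-M,LLPZ,C-F}. In general the differential of the restriction map has Lagrangian image \cite[Remark 1]{B}, and restriction is Lagrangian in the sense of derived geometry \cite{C,B-D}. This makes the image isotropic. But when $\M_X$ is not reduced it does not give the dimension of the image, nor an algebraic Lagrangian subvariety containing it.

We will see that the image always lies in a Lagrangian subvariety, and that it need not be Lagrangian itself. The locus which is always Lagrangian is obtained by asking that the \emph{class} of the sheaf in the Grothendieck group extend to $X$. The point is to show that this locus has no small components, a problem in the spirit of the questions on zero-cycles in \cite{H1}. Following O'Grady and Voisin \cite{O,V1}, we replace sheaves by finite sets of points. The locus then becomes the projection of an intersection, which may have excess dimension. We remove the excess by adding auxiliary points, chosen as in the constructions of von Staudt and Mn\"ev \cite{Mn}, and by modifying one of the two subvarieties along Hamiltonian flows.

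\section{The main results}
We fix a complex Fano threefold $X$ and a smooth surface $S\in|-K_X|$. We write $\M_S$ for a connected component of the moduli space of simple coherent sheaves on $S$. It is a smooth algebraic space with a symplectic form \cite{M}; let $2n$ be its dimension. Subvarieties are closed and irreducible. A subvariety is \emph{Lagrangian} if it has dimension $n$ and the form vanishes on its smooth part. Put
\[\LX:=\{F\in\M_S\ |\ [F]\in\operatorname{Im}(K_0(X)\rightarrow K_0(S))\}\,,\]
where $K_0$ is the Grothendieck group of algebraic vector bundles. We call $\M_S$ \emph{admissible} if, for $F\in\M_S$, the line bundle $\det F$ extends to $X$ and $\deg c_2(F)$ is the anticanonical degree of a $1$-cycle on $X$. If $\M_S$ is not admissible, $\LX$ is empty.

\begin{thm}\label{main}
Let $\M_S$ be admissible.

$1)$ The set $\LX$ is a countable union of Lagrangian subvarieties. Each of its points lies on a smooth local branch of one of them.

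$2)$ The set $\LX$ is Zariski dense in $\M_S$.
\end{thm}

\begin{cor}
Let $\M_X$ be an irreducible component of the moduli space of simple vector bundles on $X$, whose general member $E$ has simple restriction $E_S$. Then the restriction map $\res:\M_X\dasharrow\M_S$ takes its values in a Lagrangian subvariety contained in $\LX$.

The codimension $\delta$ of the image in this subvariety is at most $h^1(\End(E))-\dim\M_X$, and at most the dimension of the general fibre of $\res$. In particular $\delta=0$ if $\M_X$ is generically reduced, or if $\res$ is generically finite.
\end{cor}
\pr The image is irreducible and contained in $\LX$. Since $\C$ is uncountable, it lies in one of the subvarieties of Theorem \ref{main}.

The bounds follow from the computation in \cite[\S1]{B}. Put $h^i=h^i(\End(E))$; then $h^0=1$ and $h^3=0$. Consider the exact sequence
\[0\rightarrow\End(E)\otimes K_X\rightarrow\End(E)\rightarrow\End(E_S)\rightarrow0\,.\]
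By Serre duality it gives $n=h^1-h^2$, and shows that the kernel of $H^1(\End(E))\rightarrow H^1(\End(E_S))$ has dimension $h^2$. This map has therefore rank $n$; restricting it to the tangent space of $(\M_X)_{\rm red}$ gives the first bound. The second one follows from $\dim\M_X\geq h^1-h^2$.\qed

\medskip
Nothing more can be said about $\delta$ in general:
\begin{thm}\label{ex}
For all integers $r\geq2$ and $\delta\geq0$, there is an irreducible component $\M_X$ of the moduli space of simple rank $r$ bundles on $X$, whose general member has simple restriction, and whose image in $\M_S$ has dimension $\frac12\dim\M_S-\delta$.
\end{thm}
Theorem \ref{main} is proved in \S\S2--6. Theorem \ref{ex} is proved in \S7, and does not depend on it.

\section{Zero-cycles}
The points of the rational curves of $S$ have the same class $o\in CH_0(S)$, and the product of two divisors is a multiple of $o$ \cite{B-V}. The group $CH_0(S)$ is torsion free by Roitman's theorem. We put
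\[G:=\Z o+\operatorname{Im}(CH^2(X)\rightarrow CH_0(S))\,.\]

\begin{lem}\label{K0}
If $\M_S$ is admissible, $\LX=\{F\in\M_S\ |\ c_2(F)\in G\}$.
\end{lem}
\pr An element of $K_0(S)$ is determined by its rank and its Chern classes in the Chow ring. On $X$, any rank, $c_1$ and $c_2$ are those of an element of $K_0(X)$. So $F\in\LX$ if and only if $c_2(F)$ comes from $CH^2(X)$. It remains to see that $c\,o$ comes from $CH^2(X)$ whenever $c=\deg(\gamma_{|S})$ for some $\gamma\in CH^2(X)$.

By the hard Lefschetz theorem, some multiple $m\gamma$ with $m>0$ is homologous to a product of divisors $D\cdot D'$. As $CH_0(X)=\Z$, homological and algebraic equivalence agree in codimension 2 \cite[Theorem 1]{B-S}. The group of algebraically trivial classes is divisible, so $m\gamma-D\cdot D'=m\gamma'$ with $\gamma'$ algebraically trivial. Then $m(\gamma-\gamma')_{|S}=mc\,o$, hence $(\gamma-\gamma')_{|S}=c\,o$.\qed

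\medskip
Fix a nonzero $2$-form $\sigma$ on $S$. Let $T$ be a smooth variety and $\xi\in CH^2(T\times S)$. Locally on $T$, the class of $\xi$ has a component in $H^0(\Omega^2_T)\otimes H^2(\O_S)$; pairing with $\sigma$ gives a $2$-form $\sigma_\xi$ on $T$. For the graph of a map $T\rightarrow S$ this is the pull back of $\sigma$. For the second Chern class of a family of simple sheaves it is the pull back of Mukai's form, suitably normalized \cite[Chapter 10]{H-L}. We use two standard facts (\cite{Mu}, \cite[Chapter 10]{V2}): the set $\{t\,|\,\xi_t=0\}$ is a countable union of subvarieties, and if it is all of $T$ then $\sigma_\xi=0$.

\begin{lem}\label{mum}
The set $\{t\,|\,\xi_t\in G\}$ is a countable union of subvarieties. If it is all of $T$, then $\sigma_\xi=0$.
\end{lem}
\pr The $1$-cycles on $X$ fall into countably many families $(\gamma_p)_{p\in P}$, with $P$ smooth and projective. For each family and each $m\in\Z$, the condition $\xi_t=\gamma_{p|S}+mo$ defines a countable union of subvarieties of $T\times P$. Their projections to $T$ are closed, which gives the first assertion. If these projections cover $T$, one of the subvarieties dominates $T$. On its smooth part, $\sigma_\xi$ pulls back to the form attached to $(\gamma_{p|S})$. The latter is zero because $H^2(\O_X)=0$.\qed

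\medskip
From now on, a product $S^N$ always comes with signs $e_1,\ldots,e_N=\pm1$. It carries the symplectic form $\sigma_N=\sum e_i\,\mathrm{pr}_i^*\sigma$, and a point $x\in S^N$ defines the cycle $z(x)=\sum e_ix_i$.

A \emph{$G$-Lagrangian} at $x$ is a germ of $N$-dimensional complex submanifold of $S^N$ through $x$, along which the class of $z$ lies in $G$. By Lemma \ref{mum} and Baire's theorem, such a germ is contained in an isotropic subvariety along which the class of $z$ lies in $G$. So it is Lagrangian, and it is a smooth branch of that subvariety. Products of $G$-Lagrangians are $G$-Lagrangians. The diagonal of $S^2$, with signs $(+,-)$, is a $G$-Lagrangian at each of its points.

\section{From sheaves to points}
Let $H$ be the fifth power of a very ample line bundle on $S$, and $S\subset\P^g$ the embedding given by $|H|$. The pair $(S,H)$ is a point of the coarse moduli space of polarized K3 surfaces, which is defined over $\mathbb Q$ \cite[Chapter 5]{H2}. Let $k\subset\C$ be the algebraic closure of the residue field of this point. Then $S\subset\P^g$ and $\M_S$ are defined over $k$.

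A \emph{chart} at $F\in\M_S$ consists of an affine \'etale neighbourhood $U$ of $F$, a smooth variety $\Gamma$ of dimension $N+n$, a smooth map $\rho:\Gamma\rightarrow U$ whose image contains $F$, and an unramified map $\iota:\Gamma\rightarrow S^N$, such that
\[z(\iota(t))\equiv c_2(\rho(t))\pmod G\qquad\text{for all }t\in\Gamma\,.\]
We identify the germs of $\Gamma$ with their images in $S^N$. The construction below is that of \cite[\S3]{V1}, carried out in families.

\begin{lem}\label{chart}
$1)$ Every simple sheaf on $S$ has a chart defined over $k$.

$2)$ For any chart, the orthogonal of $T_t\Gamma$ with respect to $\sigma_N$ is $\operatorname{Ker}d\rho$.
\end{lem}
\pr 1) For $m\gg0$, the kernel of $H^0(F(m))\otimes\O_S\rightarrow F(m)$ is the image of $F$ by an autoequivalence of the derived category \cite{S-T}. This operation gives an \'etale map from a neighbourhood of $F$ to the moduli space of simple sheaves, and it changes the sign of $c_2$ modulo $\Z o$. Applying it twice, we may assume that $F$ is locally free, of rank $r$. If $r=1$ we take $N=0$.

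Let $r\geq2$. After twisting, we can choose $U$ with a universal family whose members are globally generated bundles, with $H^1=H^2=0$ and ample determinant $L$. A general subspace $V\subset H^0(F)$ of dimension $r-1$ gives an extension
\begin{equation}\label{ext}
0\rightarrow V\otimes\O_S\rightarrow F\rightarrow\I_Z\otimes L\rightarrow0\,,
\end{equation}
with $Z$ reduced of length $N=\deg c_2(F)$. The pairs $(F,V)$ with this property form an open subset $\Gamma'$ of a Grassmann bundle over $U$. Riemann-Roch gives
\[\chi(F)=2r+\tfrac12L^2-N\,,\qquad n=rN-\tfrac12(r-1)L^2-r^2+1\,,\]
so $\dim\Gamma'=2n+(r-1)(\chi(F)-r+1)=N+n$.

The coboundary $H^1(\I_Z\otimes L)\rightarrow V\otimes H^2(\O_S)$ is bijective, so (\ref{ext}) is the universal extension of $\I_Z\otimes L$ by $\O_S$. The same holds for a first order deformation of $(F,V)$. If $Z$ does not move, such a deformation is therefore trivial. Thus $\Gamma'\rightarrow S^{[N]}$ is unramified. We take for $\Gamma$ the \'etale cover of $\Gamma'$ obtained by ordering $Z$, with all signs positive. All this is defined over $k$.

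2) By Lemma \ref{mum}, $\iota^*\sigma_N$ is the pull back by $\rho$ of Mukai's form. So $\operatorname{Ker}d\rho\subset(T_t\Gamma)^\perp$, and both spaces have dimension $N-n$.\qed

\section{Lagrangians through a given cycle}
\begin{prop}\label{cycle}
Every $0$-cycle on $S$ whose class lies in $G$ is equal, as a cycle, to $z(x)$ for a point $x$ lying on a $G$-Lagrangian in some $S^N$.
\end{prop}
\pr The cycles of this form make up a group $\B$. We write $[Z]$ for the cycle of a finite subscheme $Z$.

\smallskip
a) \emph{If $Z\in S^{[d]}$ lies on a $d$-dimensional submanifold germ $T$ whose members have their class in $G$, then $[Z]\in\B$.}

The map $Z\mapsto\I_Z$ identifies $S^{[d]}$ with an open subset of the moduli space of simple sheaves, and $c_2(\I_Z)=[Z]$. For each $Z$ choose a chart $\Gamma_Z\rightarrow S^{N_Z}$ at $\I_Z$ and a point of $\Gamma_Z$ above $\I_Z$; let $z_Z$ be its cycle. We take $z_\varnothing=0$. The inverse image of $T$ in $\Gamma_Z$ is smooth of dimension $N_Z$, so $z_Z\in\B$.

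It is now enough to prove $z_Z-[Z]\in\B$ for every $Z$. Let $Z'\subset Z$ have colength one, with residual point $p$. The nested Hilbert scheme $S^{[d-1,d]}\subset S^{[d]}\times S^{[d-1]}\times S$ is smooth of dimension $2d$ \cite{Ch}. Its inverse image in $\Gamma_Z\times\Gamma_{Z'}\times S$ is smooth of dimension $N_Z+N_{Z'}+1$. It becomes a $G$-Lagrangian when the signs on the last two factors are reversed. Hence $z_Z-z_{Z'}-p\in\B$, and we conclude by induction on $d$.

\smallskip
b) \emph{Cycles rationally equivalent to zero lie in $\B$.}

Let $Z$ be a finite complete intersection $a=b=0$, with $a\in H^0(mH)$, $b\in H^0(m'H)$ and $0<m<m'$. The pairs consisting of a curve $A\in|mH|$ and a point of $\P(H^0(\O_A(m'H)))$ form a smooth variety, of dimension $mm'H^2=\deg Z$ by Riemann-Roch. The Koszul complex gives
\[H^0(\I_Z(mH))=\C a\,,\qquad H^0(\I_Z(m'H))=\C b+aH^0((m'-m)H)\,.\]
So the map from this variety to the Hilbert scheme is an immersion at $(a,b)$. The classes of these schemes lie in $\Z o$, and a) gives $[Z]\in\B$.

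Now let $f\neq0$ be a rational function on an integral curve $D\subset S$. Choose a reduced curve $A\in|mH|$ containing $D$, and extend $f$ by $1$ on the other components. It is then a quotient $b/b'$ of two forms of degree $m'>m$ which vanish on no component of $A$. Thus $\operatorname{div}(f)$ is the difference of two complete intersections as above.

\smallskip
c) \emph{If $C\subset X$ is a locally complete intersection curve with no component in $S$ and $H^1(N_C)=0$, then $[C\cap S]\in\B$.}

The Hilbert scheme is smooth at $C$, of dimension $\chi(N_C)=C\cdot S$. The kernel of the differential of $C\mapsto C\cap S$ is $H^0(N_C(-S))$. Since $\det N_C=\omega_C(S)$, this space is dual to $H^1(N_C)=0$. So a) applies. (This is the analogue of Tyurin's theorem for curves, see \cite{I-M}.)

\smallskip
d) A smooth point of a rational curve of $S$ lies in $\B$. By b), it remains to find generators of $CH^2(X)$ whose restrictions are represented in $\B$. A curve $\gamma$ has class $-c_2(\O_\gamma)$, so $CH^2(X)$ is generated by the second Chern classes of globally generated bundles. Taking general degeneracy loci, we see that it is generated by smooth curves $C\not\subset S$.

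Since $X$ is rationally connected, we can use the comb construction of \cite[\S2]{GHS}, see also \cite{A-K}: by attaching to $C$ enough disjoint smooth very free rational curves $R_j$, at general points and with general directions, one gets a nodal curve $C'$ with $H^1(N_{C'})=0$. Then $[C\cap S]=[C'\cap S]-\sum[R_j\cap S]$ lies in $\B$ by c).\qed

\section{Rigid configurations}
For $I\subset\{1,\ldots,N\}$ with $g+1$ elements, let $\Sigma_I\subset S^N$ be the hypersurface $\det(x_i)_{i\in I}=0$. It expresses that these points lie in a hyperplane of $\P^g$. For $x\in S^N$, let $T_x^{\rm inc}$ be the intersection of the Zariski tangent spaces at $x$ to all the $\Sigma_I$ containing $x$.

Let $\K\subset\C$ be an algebraically closed field containing $k$. If $x$ is a $\K$-point of a $k$-variety and $\partial$ a $k$-derivation of $\K$, applying $\partial$ to the coordinates of $x$ gives a tangent vector $\partial x$.

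\begin{prop}\label{rigid}
Every finite sequence of points of $S(\K)$ can be extended to a sequence $x\in S(\K)^N$ such that each $\K$-rational vector of $T_x^{\rm inc}$ is equal to $\partial x$ for some $k$-derivation $\partial$ of $\K$.
\end{prop}
\pr a) \emph{Choice of coordinates.} We first check that a general linear projection $S\rightarrow\P^2$ has an unramified point in every fibre. The fibres are the base schemes of the pencils in a general net, and have length $H^2\geq7$. A scheme of such length with no reduced point contains either three disjoint schemes of length 2, or a scheme of length 4 supported at one point. These form families of dimension 9 and 5. As $H$ separates all subschemes of length $\leq6$, they impose 12 and 8 conditions on a pencil. So the bad pencils have codimension $\geq3$, and a general net contains none of them.

Choose general coordinates $Y_0,\ldots,Y_g$ over $k$, scaled so that $e=(1:\ldots:1)$ is a general point of $S(k)$. Put $u_i=Y_i/Y_0$. Then $Y_0\neq0$ at the given points, and each projection $(Y_0:Y_1:Y_i)$, $i\geq2$, has the property above. Moreover the subspaces
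\[\Pi_{ij}=\{Y_i=Y_j=0\}\qquad\text{and}\qquad\Pi'=\{Y_0=Y_1-Y_2=0\}\]
are transverse to $S$. Each of them is spanned by its intersection with $S$, by the Koszul complex and the vanishing of $H^1(\O_S(-1))$.

\smallskip
b) \emph{The configuration.} Suppose that $S$ is cut out by forms of degree $m$. Enlarge the given sequence to a sequence $P$ in $S(\K)\cap\{Y_0\neq0\}$ such that any form of degree $m$ vanishing on $P$ vanishes on $S$.

Let $a_1,\ldots,a_s$ be the values of the $u_i$ on $P$. The ideal of relations among them over $\Z$ has finitely many generators $f^+-f^-$, where the $f^\pm$ have nonnegative coefficients. Compute each $f^\pm(a_1,\ldots,a_s)$ by successive additions and multiplications. Let $A\subset\K$ consist of $0$, $1$, the $a_j$, and all the results met along the way. This finite set has the following property:

\smallskip
$(*)$ If $\lambda:A\rightarrow\K$ satisfies $\lambda(a+b)=\lambda(a)+\lambda(b)$ whenever $a,b,a+b\in A$, and $\lambda(ab)=a\lambda(b)+b\lambda(a)$ whenever $a,b,ab\in A$, then $\lambda$ extends to a derivation of $\K$.

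\smallskip
\noindent Indeed the values $\lambda(a_j)$ are compatible with the relations. So they define a derivation $\Z[a_1,\ldots,a_s]\rightarrow\K$ which agrees with $\lambda$ on $A$, and this extends to $\K$ since the characteristic is zero.

For $a,b\in A$ and $i\geq2$, choose a point $q_i(a,b)\in S(\K)$ at which $(u_1,u_i)$ is \'etale and takes the value $(a,b)$. Our sequence $x$ consists of $P$, $e$, the points of $S\cap\Pi_{ij}$ and $S\cap\Pi'$, and the $q_i(a,b)$.

\smallskip
c) \emph{The derivation.} A $\K$-rational vector of $T^{\rm inc}_x$ is a sequence of points $\tilde x_j\in S(\K[\eps])$, $\eps^2=0$, lifting the $x_j$, such that each vanishing determinant remains zero. Let $L\subset\P^g$ be a linear subspace spanned by some of the $x_j$. Then the $\tilde x_j$ with $x_j\in L$ span a first order deformation of $L$. To see this, choose a basis of $L$ among the $x_j$, complete it to a basis of $\P^g$ with other $x_j$, and apply Cramer's rule. These deformations preserve inclusions.

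The coordinate hyperplanes are of this kind. Let $\gamma\in PGL_{g+1}(\K[\eps])$, congruent to $1$ modulo $\eps$, bring them and the point $e$ back to their initial positions. Consider the deformation $(\gamma\tilde x_j)$. It leaves fixed the subspaces $\Pi_{ij}$. So it also leaves fixed the hyperplanes $Y_i=Y_j$, which are spanned by $\Pi_{ij}$ and $e$, and therefore $\Pi'$.

Let $\varphi$ be one of the functions $u_i$, $u_1-u_2$, $u_1/u_2$. The base locus of the pencil defined by $\varphi$ is fixed. Hence, if $\varphi$ is defined and takes the same value at $x_j$ and $x_l$, it takes the same value at $\gamma\tilde x_j$ and $\gamma\tilde x_l$. In particular there are maps $\lambda_i:A\rightarrow\K$ such that
\[u_i(\gamma\tilde x_j)=a+\eps\lambda_i(a)\qquad\text{whenever }u_i(x_j)=a\in A\,,\]
and $\lambda_i(0)=\lambda_i(1)=0$. The points $q_i(a,a)$ lie on the hyperplane $Y_1=Y_i$, so all the $\lambda_i$ are equal to one map $\lambda$. Comparing $u_1-u_2$ at $q_2(a+b,b)$ and $q_2(a,0)$ gives the first condition of $(*)$. Comparing $u_1/u_2$ at $q_2(ab,b)$ and $q_2(a,1)$, for $b\neq0$, gives the second. So $\lambda$ extends to a derivation $\partial$ of $\K$.

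\smallskip
d) \emph{Conclusion.} Let $S^\partial\subset\P^g_{\K[\eps]}$ and $x_j^\partial$ be obtained from $S$ and $x_j$ by the ring homomorphism $1+\eps\partial$. For $x_j$ in $P$ we have $\gamma\tilde x_j=x_j^\partial$. Let $f$ be a form of degree $m$ vanishing on $S$. It lifts to an equation $f+\eps f'$ of $\gamma(S_{\K[\eps]})$ and to an equation $f+\eps f''$ of $S^\partial$. Both vanish at these points, so $f'-f''$ vanishes on $P$, hence on $S$. Therefore $S^\partial=\gamma(S_{\K[\eps]})$.

Thus $S^\partial$ is a trivial deformation of the polarized surface $S$. It follows that $\partial$ kills the residue field of its moduli point, hence $k$. But then $S^\partial=S_{\K[\eps]}$, so $\gamma$ defines a vector field on $S$, which must be zero. We get $\gamma\tilde x_j=\tilde x_j$ for all $j$, and $\tilde x_j=x_j^\partial$ on $P$.

The last equality holds for the other points as well. The point $e$ and the points of $S\cap\Pi_{ij}$ and $S\cap\Pi'$ are defined over $k$, and do not move (the latter by transversality). At $q_i(a,b)$, the two sides have the same \'etale coordinates $u_1,u_i$.\qed

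\section{Proof of Theorem \ref{main}}
The hypersurfaces $\Sigma_I$ can be used to modify a $G$-Lagrangian:
\begin{lem}\label{flow}
Let $\Lambda$ be a $G$-Lagrangian at $x\in S^N$, and $W\subset T_xS^N$ an isotropic subspace. There is a $G$-Lagrangian $\Lambda'$ at $x$ such that $T_x\Lambda'\cap W=T_x\Lambda\cap W\cap T_x^{\rm inc}$.
\end{lem}
\pr We treat the hypersurfaces one at a time. Let $\Sigma=\Sigma_I$ contain $x$, with local equation $h$; we must achieve $T_x\Lambda'\cap W=T_x\Lambda\cap W\cap\operatorname{Ker}dh$. We may assume that $dh(w)\neq0$ for some $w\in T_x\Lambda\cap W$, since otherwise we take $\Lambda'=\Lambda$. Then $\Sigma$ is smooth at $x$, and the Hamiltonian vector field $\eta$ of $h$ spans the kernel of $\sigma_{N|\Sigma}$.

We claim that the class of $z$ in $CH_0(S)$ is constant along the integral curves of $\eta$ in $\Sigma$. The hypersurface $\Sigma$ is irreducible, being dominated by the product of $S^{N-g-1}$ and a fibre power of the universal hyperplane section. For $y\in\Sigma$ general, the points $(y_i)_{i\in I}$ lie on a unique hyperplane section $D$, which is smooth of genus $g$. Put
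\[\psi(y)=\Bigl(D,\ \O_D\bigl(\textstyle\sum_{i\in I}e_iy_i\bigr),\ (y_j)_{j\notin I}\Bigr)\,.\]
The target of $\psi$ has dimension $2N-2$, so the fibres have positive dimension. The class of $z(y)$ depends only on $\psi(y)$. Lemma \ref{mum}, applied to $z(y)-z(y')$ on the fibre product of $\psi$ with itself, shows that the general fibres are tangent to the kernel of $\sigma_{N|\Sigma}$. This proves the claim near a general point.

Now let $\phi_s$ be the flow of $\eta$. In a connected neighbourhood of $(0,x)$ in $\C\times\Sigma$, the pairs $(s,y)$ such that $z(\phi_s(y))$ is rationally equivalent to $z(y)$ form a countable union of closed analytic subsets. This union has nonempty interior, so it is the whole neighbourhood by Baire's theorem. The claim follows.

The germ $\Lambda\cap\Sigma$ is smooth of dimension $N-1$. Since $\sigma_N(\eta,w)\neq0$, the vector $\eta(x)$ is not in $T_x\Lambda$. So the integral curves through $\Lambda\cap\Sigma$ sweep out a $G$-Lagrangian $\Lambda'$, with
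\[T_x\Lambda'=(T_x\Lambda\cap\operatorname{Ker}dh)\oplus\C\,\eta(x)\,.\]
If $v+c\,\eta(x)$ lies in $W$, with $v\in T_x\Lambda$, pairing with $w$ gives $c=0$. Hence $\Lambda'$ has the required property.\qed

\medskip
\noindent\emph{Proof of $1)$.} Let $F\in\LX$. We will construct a germ of $n$-dimensional submanifold through $F$ contained in $\LX$.

\smallskip
a) Choose a chart $\Gamma_0\xrightarrow{\rho}U$ at $F$, defined over $k$, and a point $t\in\Gamma_0$ above $F\in U$. By Lemma \ref{K0} and Proposition \ref{cycle}, $z(\iota(t))=z(y)$ for a point $y$ of a $G$-Lagrangian $\Lambda_0$. Two signed sequences with the same sum become equal, up to order, after adding pairs $(q,q)$ with signs $(+,-)$. So after multiplying $\Gamma_0$ and $\Lambda_0$ by diagonals, we may assume $\iota(t)=y\in S^{N_0}$.

Let $\bar\Lambda$ be the Zariski closure of $\Lambda_0$. Embed $S^{N_0}$ in a projective space over $k$, and choose $m$ such that the space $J$ of forms of degree $m$ vanishing on $\bar\Lambda$ cuts out $\bar\Lambda$. Let $(f_\alpha)$ be the reduced echelon basis of $J$ with respect to the monomials. We take for $\K$ the algebraic closure in $\C$ of the field generated over $k$ by the coordinates of $F\in U$ and the coefficients of the $f_\alpha$.

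The smooth branches of $\bar\Lambda$ are the points of the open subset $\Lambda^\nu$ of its normalization which is smooth and unramified over $S^{N_0}$. The scheme $\Lambda^\nu\times_{S^{N_0}}\rho^{-1}(F)$ is defined over $\K$ and nonempty, so it has a $\K$-point. Changing $t$ and the branch $\Lambda_0$, we may thus assume that $t$ and $y$ are defined over $\K$.

\smallskip
b) Choose smooth $\K$-points $y^1,\ldots,y^s$ of $\bar\Lambda$ such that any form of degree $m$ vanishing at all of them lies in $J$. Apply Proposition \ref{rigid} to the sequence of points of $S$ obtained by juxtaposing $y,y^1,\ldots,y^s$; let $q_1,\ldots,q_l$ be the added points. Let $\Theta$ be the product of the germs of $\bar\Lambda$ at the $y^j$ and of the diagonal at the $(q_i,q_i)$. It is a $G$-Lagrangian. Put
\[x=(y,y^1,\ldots,y^s,q_1,q_1,\ldots,q_l,q_l)\in S^N,\qquad\Lambda=\Lambda_0\times\Theta\,,\qquad\Gamma=\Gamma_0\times\Theta\,.\]
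By Lemma \ref{chart}, $W:=(T_x\Gamma)^\perp$ is the kernel of the differential of $\rho:\Gamma\rightarrow U$. In particular it is isotropic.

We claim that $W\cap T_x^{\rm inc}=0$. Both spaces are defined over $\K$, so it suffices to consider a $\K$-rational vector $v$ of the intersection. Its components at the two copies of $q_i$ agree, hence $v=\partial x$ for a $k$-derivation $\partial$ of $\K$, by Proposition \ref{rigid}. Since $\Gamma_0$ is defined over $k$ and $\iota$ is unramified, the component of $v$ along $\Gamma_0$ is $\partial t$. Therefore $\partial F=d\rho(\partial t)=0$.

Next, $\partial y^j$ is tangent to $\bar\Lambda$. Let $f_\alpha^\partial$ be obtained by applying $\partial$ to the coefficients of $f_\alpha$. Differentiating the equation $f_\alpha(y^j)=0$ gives $f_\alpha^\partial(y^j)=0$ for all $j$, so $f^\partial_\alpha\in J$. All the pivot coefficients of $f_\alpha^\partial$ vanish, so $f_\alpha^\partial=0$. Thus $\partial$ kills a subfield over which $\K$ is algebraic. Hence $\partial=0$, which proves the claim.

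\smallskip
c) Lemma \ref{flow} now gives a $G$-Lagrangian $\Lambda'$ at $x$ with $T_x\Lambda'\cap W=0$. Taking orthogonals, we see that $\Lambda'$ is transverse to $\Gamma$. The germ $\Lambda'\cap\Gamma$ is therefore smooth of dimension $n$. Its tangent space meets $\operatorname{Ker}d\rho=W$ trivially, so $\rho$ embeds it in $U$. Along its image we have $c_2\in G$; this is the germ we wanted.

By Lemmas \ref{K0} and \ref{mum}, $\LX$ is a countable union of isotropic subvarieties. Our germ lies in one of them by Baire's theorem. That subvariety is Lagrangian, and the germ is a smooth branch of it.\qed

\medskip
\noindent\emph{Proof of $2)$.} We use an argument of O'Grady \cite{O}. Let $U$ be an irreducible affine variety, \'etale over $\M_S$ and carrying a universal family. By \cite[Theorem 1.9]{V1}, a simple vector bundle $F$ with $h^1(\End(F))=2n$ satisfies $c_2(F)\equiv x_1+\ldots+x_n$ modulo $\Z o$ for some $x_i\in S$. The reduction made in the proof of Lemma \ref{chart} extends this to simple sheaves. So the congruence holds along a subvariety $R\subset U\times S^n$ which dominates $U$. By Lemma \ref{mum}, the symplectic forms of $U$ and $S^n$ have the same pull back to $R$. This form has generic rank $2n$, so $R$ also dominates $S^n$. The points of class $o$ are Zariski dense in $S$ \cite[Lemma 2.3]{V1}. Hence the sheaves with $c_2\in\Z o$ are dense in $U$, and they lie in $\LX$ by Lemma \ref{K0}.\qed

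\medskip
\noindent\emph{Remark} $1.-$ The proof uses only that $X$ is a smooth projective rationally connected threefold, and that $S$ is an anticanonical K3 surface in it.

\section{The examples}
We now prove Theorem \ref{ex}. Here $\O_X(1)$ is a very ample line bundle on $X$. We call an irreducible family of curves or of bundles \emph{complete} if it contains all the small deformations of its general member; this is a set-theoretic condition.

We start with curves. The idea of giving different multiplicities to incident curves comes from the work of Maclean and Dan on non-reduced Noether-Lefschetz loci \cite{Ma,D}. See also \cite{La} for a non-reduced moduli space of sheaves on $\P^3$.

\begin{prop}\label{curves}
For each $\delta\geq0$ there is a complete family of locally complete intersection curves $C\subset X$, meeting $S$ along finite schemes of some length $d$, whose image in $S^{[d]}$ has dimension $d-\delta$.
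\end{prop}
\pr Consider combs $R=R_0\cup\ldots\cup R_\delta$ of the following kind. The $R_j$ are smooth very free rational curves, transverse to $S$. The curves $R_1,\ldots,R_\delta$ are disjoint, and each of them meets $R_0$ at one node, outside $S$. Such combs exist because $X$ is rationally connected. Put $d_j=R_j\cdot S$. The curve $R_j$ moves in dimension $d_j$, and each incidence is one smooth condition. So we get a smooth family of dimension $\sum d_j-\delta$; we fix one of its components. On it the map $R\mapsto R\cap S$ is quasi-finite, by step c) of Proposition \ref{cycle} applied to each $R_j$.

For $m\gg0$, take a smooth surface $Y\in|\O_X(m)|$ containing $R$, and let $C$ be the divisor $2R_0+R_1+\ldots+R_\delta$ on $Y$. By adjunction we may assume $R_0^2<-\delta$ on $Y$. The scheme $C\cap S$ has length $d=d_0+\sum_{j\geq0}d_j$. It amounts to $R\cap S$ together with a tangent direction at each of the $d_0$ points of $R_0\cap S$, and these directions are arbitrary for $m\gg0$. So the image in $S^{[d]}$ has dimension $d-\delta$.

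It remains to prove completeness. The equation of $Y$ gives an exact sequence
\[0\rightarrow\O_{R_0}\rightarrow\I_R(m)\otimes\O_{R_0}\rightarrow(\I_R/\I_C)(m)\rightarrow0\,.\]
As $H^1(\O_{R_0})=0$, the map $H^0(\I_R(m))\rightarrow H^0((\I_R/\I_C)(m))$ is surjective for $m\gg0$, and $H^1(\I_C(m))=0$. Therefore any one-parameter deformation $C_t$ of $C$ lies in a deformation $Y_t$ of $Y$.

After a base change we can write $C_t=\sum m_iD_{i,t}$, where the $D_{i,t}$ are distinct integral curves for $t$ general. Their limits $D_i$ are connected divisors on $Y$, with
\[\textstyle\sum m_iD_i=C\,,\qquad p_a(D_i)\geq0\,,\qquad D_i\cdot D_j\geq0\ \text{ for }i\neq j\,.\]
For $J\subset\{1,\ldots,\delta\}$ put $R_J=\sum_{j\in J}R_j$. If $J$ and $J'$ are disjoint, we have
\[p_a(2R_0+R_J)=R_0^2+|J|-1<0\,,\qquad(R_0+R_J)\cdot(R_0+R_{J'})=R_0^2+|J|+|J'|<0\,.\]
So exactly one $D_i$ contains $R_0$, and it has $m_i=2$; this forces $D_i=R_0$. By connectedness the other $D_i$ are the $R_j$. Intersection numbers on $Y_t$ are constant, so the $D_{i,t}$ form a comb again, and $C_t$ belongs to our family.\qed

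\medskip
\noindent$\boldsymbol{r\geq3}$. Let $C$ run through the family of Proposition \ref{curves}, put $Z=C\cap S$, and take $l\gg0$. A general subspace $V\subset H^0(\I_C(l))$ of dimension $r+1\geq4$ generates $\I_C(l)$. This defines a rank $r$ vector bundle $E$, with exact sequences
\[0\rightarrow E\rightarrow V\otimes\O_X\rightarrow\I_C(l)\rightarrow0\,,\qquad0\rightarrow E_S\rightarrow V\otimes\O_S\rightarrow\I_Z(l)\rightarrow0\,.\]
We have $H^1(E^*)=\Ext^2(\I_C(l),\O_X)=H^1(\I_C(l)\otimes K_X)^*=0$. So the map $E\rightarrow V\otimes\O_X$ extends to any small deformation of $E$. Its cokernel is a flat deformation of $\I_C(l)$; by the Hilbert-Burch theorem it is $\I_{C'}(l)$ for a deformation $C'$ of $C$. Thus the bundles $E$ form a complete family.

On $S$ we have $\Ext^1(\I_Z(l),\O_S)=0$, hence $H^0(E_S^*)=V^*$. So $E_S$ determines $Z$ and the subspace $V\subset H^0(\I_Z(l))$. Moreover an endomorphism of $E_S$ extends to $V\otimes\O_S$ and acts on $\I_Z(l)$ by a scalar, so it is itself a scalar. Therefore $E_S$ is simple, and so is $E$.

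Put $\chi=h^0(\I_Z(l))$. Since $H^0(\I_C(l))\rightarrow H^0(\I_Z(l))$ is surjective, the bundles $E_S$ depend on exactly $d-\delta+(r+1)(\chi-r-1)$ parameters. On the other hand
\[2-2n=\chi(E_S,E_S)=2(r+1)^2-2(r+1)\chi+2-2d\,,\]
that is, $n=d+(r+1)(\chi-r-1)$. This proves Theorem \ref{ex} for $r\geq3$.

\medskip
\noindent$\boldsymbol{r=2}$. We lower the rank by symplectic reduction, as in the construction of generalized null correlation bundles \cite{E}. Given an irreducible family of symplectic vector bundles $Q$ on $X$, let $\mu$ be the rank of the Kodaira-Spencer map of the family $(Q_S)$ at a general point. We call $\frac12h^1(\Sym Q_S)-\mu$ the \emph{defect} of the family.

\begin{lem}\label{red}
Suppose given a complete family of symplectic bundles on $X$, of rank $2p\geq4$. Then there is a complete family of symplectic bundles $Q'$ of rank $2p-2$, with the same defect, whose general member satisfies $H^0(\Sym Q'_S)=0$.
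\end{lem}
\pr Let $Q$ be a general member and $c\gg0$. A general map $s:\O_X(-c)\rightarrow Q$ vanishes nowhere; put $Q'=s^\perp/s$. The deformations of the pair $(Q,s)$ are governed by the bundle $\mathfrak p=\Sym(s^\perp)$ of infinitesimal automorphisms of $Q$ which kill $s$. With $\mathfrak n=s^\perp(-c)$ we have exact sequences
\begin{gather*}
0\rightarrow\mathfrak p\rightarrow\Sym Q\rightarrow Q(c)\rightarrow0\,,\qquad0\rightarrow\mathfrak n\rightarrow Q(-c)\rightarrow\O_X\rightarrow0\,,\\
0\rightarrow\mathfrak n\rightarrow\mathfrak p\rightarrow\Sym Q'\rightarrow0\,.
\end{gather*}
Multiplication by $s$ maps the second sequence to the first. The second one gives $H^2(X,\mathfrak n)=0$. So $\mathfrak p\rightarrow\Sym Q'$ is surjective on $H^1$ and injective on $H^2$, and the map $\operatorname{Def}(Q,s)\rightarrow\operatorname{Def}(Q')$ is smooth. Thus the $Q'$ form a complete family.

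We now restrict to $S$; all the cohomology below is taken on $S$. The map $s_{|S}$ is general in $H^0(Q(c))$. No nonzero element of $H^0(\Sym Q)$ preserves the line subbundle $s$. Indeed such an element is a traceless endomorphism, so one can find finitely many lines, in distinct fibres of $Q_S$, which no nonzero element preserves; and for $c\gg0$ we can prescribe $s$ in these fibres.

It follows that $H^0(\mathfrak p)=0$, and that $s\in H^0(Q(c))$ has nonzero image in $H^1(\mathfrak p)$. This image spans the image of $H^1(\mathfrak n)\cong\C$. Hence $H^0(\Sym Q')=0$, and $H^1(\mathfrak p)\rightarrow H^1(\Sym Q')$ has a one-dimensional kernel, given by rescaling $s$. The Kodaira-Spencer map of the family of pairs has rank $\mu+\chi(Q(c))-h^0(\Sym Q)$, so that of the family $(Q'_S)$ has rank
\[\mu'=\mu+\chi(Q(c))-h^0(\Sym Q)-1\,.\]
The three sequences also give $\chi(\Sym Q)=\chi(\Sym Q')+2\chi(Q(c))-2$. By Serre duality this reads
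\[\tfrac12h^1(\Sym Q')=\tfrac12h^1(\Sym Q)+\chi(Q(c))-h^0(\Sym Q)-1\,.\]
So the two defects are equal.\qed

\medskip
Take the family of rank 3 bundles $E$ constructed above, and put $Q=E(a)\oplus E^*(-a)$ with $a\gg0$. Then $\Sym Q$ and its summand $\End(E)$ have the same $H^1$ and $H^2$ on $X$, and the same $H^1$ on $S$. So the $Q$ form a complete family of symplectic bundles of rank 6, with defect $\delta$. Applying Lemma \ref{red} twice gives a complete family of rank 2 bundles with trivial determinant, simple restriction to $S$, and defect $\delta$. This ends the proof of Theorem \ref{ex}.\qed

\medskip
\noindent\emph{Remark} $2.-$ By the Corollary, the components obtained for $\delta>0$ are generically non-reduced, and their images lie in strictly larger Lagrangian subvarieties of $\LX$.

Theorem \ref{ex} concerns one component at a time. One can also consider the set of all the bundles of $\M_S$ which extend to $X$, with no condition on the extension. It is contained in $\LX$; whether every component of its closure is Lagrangian is not decided here.

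\end{document}
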